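\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newcommand{\Field}{\mathbb{K}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\xfrak}{\mathfrak{x}}
\newcommand{\spn}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\title{Non-Hirsch Ideals Generated by Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Benedetti and Varbaro conjectured that the dual graph of a Cohen--Macaulay ideal generated by quadrics has diameter at
  most the height of the ideal.  The conjecture is disproved here over every infinite field.  There is a counterexample
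  of height~34, and no bound that is linear in the height is valid.  All examples are radical and define unions of
  projective lines.  The construction resembles the primary decomposition of generalized binomial edge ideals, in which
  a vanishing column produces a large linear component.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\Field$ be an infinite field, let $S$ be a polynomial ring over~$\Field$, and let $I\subseteq S$ be a homogeneous
ideal whose minimal primes all have height~$c$.  The \emph{dual graph} of $I$ has these primes as vertices, and two of
them are adjacent if their sum has height $c+1$.  If $S/I$ is Cohen--Macaulay, then the dual graph is
connected~\cite{Hartshorne}.  The ideal is called \emph{Hirsch} if the dual graph has diameter at most~$c$.  For
Stanley--Reisner ideals of simplicial polytopes this is the bound proposed by Hirsch and refuted by
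Santos~\cite{Santos}.  Adiprasito and Benedetti~\cite{AB} proved the bound for Cohen--Macaulay ideals generated by
quadratic monomials, and Benedetti and Varbaro made the following conjecture~\cite[Conjecture~1.6]{BV}:
\begin{quote}
  \emph{If $I$ is generated in degree two and $S/I$ is Cohen--Macaulay, then $I$ is Hirsch.}
\end{quote}
This is false.  Corollary~\ref{cor:counterexample} gives an example of height $34$ and diameter at least~$35$, and
Theorem~\ref{thm:superlinear} gives examples of every large height $c$ with diameter at least $c^{1+\delta}$, for a
fixed $\delta>0$.  Earlier work on the conjecture is discussed in Remark~\ref{rem:comparison}.

The construction has a parallel in Rauh's paper~\cite{Rauh} on generalized binomial edge ideals, which extends~\cite{HHHKR,Ohtani}.
Such an ideal is generated by the quadrics which say that certain pairs of columns of a matrix, the edges of a graph,
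are proportional.  If the graph is a star, then the ideal has two components.  One consists of the matrices of rank at
most one.  The other is the linear space on which the central column vanishes, and its codimension does not depend on
the number of columns.  Section~\ref{sec:counterexample} constructs an ideal of the same kind, in which a linear space of
codimension four is attached to the leaves of an arbitrarily deep tree of lines.  The linear space can be replaced by a
curve that attains the Hirsch bound, and the depth of the tree is then gained at a constant cost.  In
Section~\ref{sec:superlinear} the construction is iterated.  This needs a binomial ideal which is analyzed, as
in~\cite{Rauh}, by moving indices along paths.

\section{Good arrangements}
\label{sec:good}

An \emph{arrangement} is a finite union $X$ of linear subspaces of a finite-dimensional $\Field$-vector space.  Write
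$I(X)$ for its vanishing ideal, $\Field[X]$ for its coordinate ring, $\spn{X}$ for its span and $n(X)=\dim\spn{X}$.  A
\emph{line} is a subspace of dimension two, and two subspaces \emph{meet} if their intersection is not zero.  The dual
graph of a union of lines has an edge for each pair of lines that meet.  Distances between lines always refer to this
graph.  A function on $X$ is \emph{piecewise polynomial} if it is polynomial on each subspace contained in~$X$.  Its
homogeneous components are again piecewise polynomial.

\begin{defi}
  \label{def:good}
  An arrangement $X$ is \emph{full} if each piecewise polynomial function on $X$ belongs to $\Field[X]$.  It is
  \emph{good} if it is full and $I(X)$ is generated in degrees at most two.  A \emph{good curve} is a good arrangement
  that is a union of lines with connected dual graph.
\end{defi}

These properties do not depend on the ambient space.  For example, a pair of lines that meet is a good curve with $n=3$.

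\begin{lemma}
  \label{lem:CM}
  Let $X$ be a good curve.  Then the ideal of $X$ in $\Field[\spn{X}]$ has height $n(X)-2$ and is generated by quadrics,
  and $\Field[X]$ is Cohen--Macaulay.
\end{lemma}
\begin{proof}
  Only the last statement needs an argument.  Consider the sequence
  \begin{equation}
    \label{eq:sequence}
    0\longrightarrow\Field[X]\longrightarrow\bigoplus_{L}\Field[L]\longrightarrow\bigoplus_{\{L,M\}}\Field[L\cap M],
  \end{equation}
  where the sums run over the vertices and the edges of the dual graph, and the last map takes differences.  The entries
  of an element of its kernel have a common value at the origin, because the graph is connected.  So they define a
  piecewise polynomial function, and the sequence is exact by fullness.  The middle term has depth two, and the last term
  has depth one.  Hence $\Field[X]$ has depth at least two, which is its dimension.
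\end{proof}

The next lemma shows that a linear component of a good arrangement can be filled almost arbitrarily.

\begin{lemma}
  \label{lem:replace}
  Let $W$ be an arrangement and $L$ a subspace such that $W\cup L$ is good.  If $C$ is a good arrangement with
  $W\cap L\subseteq C\subseteq L$, then $W\cup C$ is good.
\end{lemma}
\begin{proof}
  Given a piecewise polynomial function on $W\cup C$, extend its restriction to $C$ to a polynomial on~$L$.  Since
  $W\cap L\subseteq C$, this yields a piecewise polynomial function on $W\cup L$, which is polynomial.  Thus $W\cup C$ is
  full.

  The ideal of $C$ in $\Field[L]$ is generated by forms $q_{i}$ of degree at most two.  They vanish on $W\cap L$.  As
  $W\cup L$ is full, $q_{i}$ extends to a form $\tilde q_{i}$ of the same degree that vanishes on~$W$.  Modulo the
  $\tilde q_{i}$, each element of $I(W\cup C)$ vanishes on~$L$.  So $I(W\cup C)$ is generated by $I(W\cup L)$ and
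  the~$\tilde q_{i}$.
\end{proof}

\begin{lemma}
  \label{lem:product}
  Let $X_{1},\dots,X_{k}$ be good curves.  There is a good curve $X$, called their \emph{product}, with
  $n(X)-2=\sum_{i}(n(X_{i})-2)$, whose dual graph is the Cartesian product of the dual graphs of the~$X_{i}$.  For each
  line $(L_{1},\dots,L_{k})$ of $X$ there is a basis of $\spn{X}$, contained in~$X$, such that every line of $X$ through
  a basis vector differs from $(L_{1},\dots,L_{k})$ in at most one entry.
\end{lemma}
\begin{proof}
  Let $k=2$ first.  Choose linear maps $\pi_{i}:\spn{X_{i}}\to\Field^{2}$ that are bijective on each line.  After
  composing $\pi_{2}$ with a general automorphism, $\pi_{1}(L_{1}\cap M_{1})$ and $\pi_{2}(L_{2}\cap M_{2})$ do not meet
  whenever $L_{i}\neq M_{i}$ are lines of $X_{i}$ for $i=1,2$.  Put
  \begin{equation*}
    V=\{(x_{1},x_{2})\in\spn{X_{1}}\oplus\spn{X_{2}}:\pi_{1}(x_{1})=\pi_{2}(x_{2})\},\qquad
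    X=V\cap(X_{1}\times X_{2}).
  \end{equation*}
  Then $X$ is the union of the lines $V\cap(L_{1}\times L_{2})$.  Two of them meet exactly if they agree in one entry and
  meet in the other.  The lines with second entry $L_{2}$ form a linear copy of~$X_{1}$, and the lines with first entry
  $L_{1}$ form a linear copy of~$X_{2}$.  The spans of these two copies intersect in the line $(L_{1},L_{2})$.  So
  together they span~$V$, which has dimension $n(X_{1})+n(X_{2})-2$.

  Let $A$ be the coordinate ring of~$\Field^{2}$.  The ring $\Field[X_{2}]$ is finite over $A$ and Cohen--Macaulay, hence
  free.  The ring $R=\Field[X_{1}]\otimes_{A}\Field[X_{2}]$ is a quotient of $\Field[V]$ by quadrics.  Tensoring the
  sequence~\eqref{eq:sequence} for $X_{1}$ with $\Field[X_{2}]$ gives an exact sequence
  \begin{equation*}
    0\longrightarrow R\longrightarrow\bigoplus_{L}\Field[X_{2}]\longrightarrow
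    \bigoplus_{\{L,M\}}\Field[X_{2}]/(\ell_{LM}),
  \end{equation*}
  where $\ell_{LM}\in A$ is a linear equation of $\pi_{1}(L\cap M)$.  The summand indexed by $L$ is the coordinate ring of
  $V\cap(L\times X_{2})$.  Therefore $R=\Field[X]$.  A piecewise polynomial function on $X$ defines an element
  $(f_{L})_{L}$ of the middle term, since $X_{2}$ is full.  If $L$ and $M$ meet, then $f_{L}-f_{M}$ is divisible by
  $\ell_{LM}$ on each line of~$X_{2}$.  The quotients agree where two lines of $X_{2}$ meet, because $\ell_{LM}$ is not
  zero there.  By~\eqref{eq:sequence} for $X_{2}$ they define an element of $\Field[X_{2}]$.  Thus $(f_{L})_{L}\in R$, and
  $X$ is good.

  Induction gives the product of $k$ curves, and it shows that the lines differing from $(L_{1},\dots,L_{k})$ in at most
  one entry span~$\spn{X}$.  Each line is spanned by two vectors that lie on no other line.  The basis can be chosen
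  among these vectors.
\end{proof}

\section{The counterexample}
\label{sec:counterexample}

Fix integers $r,h\ge2$.  Consider a vector space with a basis $p_{\omega}$ indexed by the words $\omega$ of length $h$ in
the letters $1,\dots,r$.  For each word $v$ of length $|v|<h$ define recursively
\begin{equation*}
  p_{v}=p_{v1}+\dots+p_{vr},\qquad L_{v}=\spn{p_{v1},\dots,p_{vr}}.
\end{equation*}
The words of length less than $h$ are the \emph{vertices} of a tree, in which $v$ is adjacent to~$vj$.  The root is the
empty word, and the \emph{leaves} are the words of length $h-1$.  Let $B_{1},\dots,B_{r}$ be two-dimensional vector
spaces.

\begin{defi}
  \label{def:admissible}
  A linear map $\varphi_{0}:\spn{p_{\omega}:|\omega|=h}\to B_{1}\oplus\dots\oplus B_{r}$ is \emph{admissible} if
  \begin{enumerate}
  \item[(i)] $\varphi_{0}(p_{\omega})\in B_{j}$ whenever $\omega$ has length $h$ and ends with~$j$;
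  \item[(ii)] $\varphi_{0}$ is injective on $L_{v}+L_{w}$ for all vertices $v,w$;
  \item[(iii)] $\varphi_{0}(L_{v})\cap B_{j}=0$ for all $j$ and all vertices $v$ that are not leaves.
  \end{enumerate}
\end{defi}

Let $E$ be a vector space with a basis $\Ecal$.  The case $E=\Field$ suffices for Corollary~\ref{cor:counterexample}, but
the general case is needed in Section~\ref{sec:superlinear}.  Put
\begin{gather*}
  \Lambda=E\otimes\spn{p_{\omega}:|\omega|=h},\qquad F=E\otimes(B_{1}\oplus\dots\oplus B_{r}),\qquad
  \varphi=\mathrm{id}\otimes\varphi_{0},\\
  \Pcal=\{e\otimes p_{\omega}:e\in\Ecal,\ |\omega|=h\},\qquad \Bcal=\{e\otimes B_{j}:e\in\Ecal,\ 1\le j\le r\}.
\end{gather*}
So $\Pcal$ is a basis of~$\Lambda$, and $F$ is the direct sum of the lines in~$\Bcal$.  Let $T_{v}=E\otimes L_{v}$, and
let $T$ be the union of all~$T_{v}$.  Inside $\Lambda\oplus F$ define
\begin{equation*}
  Y=T\;\cup\bigcup_{B\in\Bcal}B\;\cup\bigcup_{p\in\Pcal}\spn{p,\varphi(p)},\qquad U=\{x-\varphi(x):x\in\Lambda\}.
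\end{equation*}
The lines $\spn{p,\varphi(p)}$ will be called \emph{links}.

\begin{thm}
  \label{thm:linear-component}
  Admissible maps exist.  If $\varphi_{0}$ is admissible, then $Y\cup U$ is good, and
  $Y\cap U=\bigcup_{p\in\Pcal}\spn{p-\varphi(p)}$.
\end{thm}

The space $U$ is the kernel of the map $\psi:\Lambda\oplus F\to F$, $x+y\mapsto\varphi(x)+y$, and its codimension does not
depend on~$h$.  The vector $\psi$ plays the part of the central column of the star: it is proportional to $\varphi(x)$
on~$Y$, and where it vanishes no condition remains.  The ideal of $Y\cup U$ is the image of the module of relations that
the coordinates of $\psi$ satisfy on~$Y$.  So the task is to generate this module by relations with linear coefficients.
This is done for $T$ first.

For a subtree $\sigma$ write $T_{\sigma}=\bigcup_{v\in\sigma}T_{v}$.  Remove an edge $\{v,vj\}$ from the tree.  The spaces
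$L_{w}$ on one side lie in the span of the $p_{\omega}$ for which $\omega$ begins with~$vj$.  Those on the other side lie
in the span of $p_{vj}$ and the remaining~$p_{\omega}$.  These two spans intersect in $\spn{p_{vj}}$, and different edges
give non-proportional vectors.  This has three consequences:
\begin{itemize}
\item $T_{v}\cap T_{vj}=E\otimes p_{vj}$.
\item $T_{v}\cap T_{w}=0$ if $v$ and $w$ are distinct and not adjacent.
\item $T_{w}\cap\spn{T_{\sigma}}=T_{w}\cap T_{v}$ if $w\notin\sigma$ is adjacent to $v\in\sigma$.
\end{itemize}
Let $S=\Field[\Lambda]$ and $Z=F^{*}$.  Grade the free module $S\otimes Z$ by $\deg(f\otimes z)=\deg f+1$, and define
\begin{equation*}
  \mu:S\otimes Z\to S,\quad f\otimes z\mapsto f\cdot(z\circ\varphi),\qquad N(X)=\mu^{-1}(I(X))
\end{equation*}
for any arrangement $X\subseteq\Lambda$.  In the next two lemmas $\varphi_{0}$ is admissible.

\begin{lemma}
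  \label{lem:extend}
  Let $\sigma$ be a subtree, let $w\notin\sigma$ be adjacent to~$\sigma$, and let $\xfrak\subseteq S$ be generated by the
  linear forms vanishing on~$T_{\sigma}$.  Let $Z'\subseteq Z$ be a subspace, and let $Q$ be the common zero set in
  $T_{w}$ of the forms $z\circ\varphi$, $z\in Z'$.  If $Q\cap T_{\sigma}=0$, then each form of degree at least two that
  vanishes on $T_{\sigma}\cup Q$ agrees on $T_{\sigma}\cup T_{w}$ with an element of $\mu(\xfrak\otimes Z')$.
\end{lemma}
\begin{proof}
  Let $P=T_{w}\cap T_{\sigma}=T_{w}\cap\spn{T_{\sigma}}$.  Choose coordinates on $T_{w}$ in which $P$ and $Q$ are
  coordinate subspaces.  Every coordinate vanishes on $P$ or on~$Q$.  So a monomial of degree at least two that vanishes
  on $P\cup Q$ is divisible by a product $xx'$ of two coordinates, where $x$ vanishes on $P$ and $x'$ on~$Q$.  Now $x$ is
  the restriction of a linear form in~$\xfrak$, and $x'$ is the restriction of $z\circ\varphi$ for some $z\in Z'$.
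\end{proof}

\begin{lemma}
  \label{lem:tree}
  The arrangement $T$ has the following properties:
  \begin{enumerate}
  \item[(a)] $T$ is full, and $\mu$ induces a surjection onto $\Field[T]$ in each degree at least two.
  \item[(b)] Let $B\in\Bcal$, with annihilator $B^{\perp}\subseteq Z$.  A form of degree at least two that vanishes at
    all $p\in\Pcal$ with $\varphi(p)\in B$ agrees on $T$ with an element of $\mu(S\otimes B^{\perp})$.
  \item[(c)] The module $N(T)$ is generated in degrees at most two.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (a) and (b) start at the root and add one vertex $w$ at a time to a subtree~$\sigma$.  A polynomial on $T_{w}$ that
  vanishes on $T_{w}\cap\spn{T_{\sigma}}$ extends to a polynomial that vanishes on~$T_{\sigma}$.  This proves fullness.
  The surjectivity holds at the root by~(ii), and it persists by Lemma~\ref{lem:extend} with $Z'=Z$ and $Q=0$.

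  For (b) let $B=e\otimes B_{j}$ and $Z'=B^{\perp}$.  If $w$ is not a leaf, then $Q=0$ by (ii) and~(iii).  In particular
  the claim holds on the root space.  If $w$ is a leaf, then $Q=\spn{e\otimes p_{wj}}$ by (i) and~(ii), and this does not
  meet $T_{w}\cap T_{\sigma}=E\otimes p_{w}$.  The given form vanishes on~$Q$, and so does every element of
  $\mu(S\otimes B^{\perp})$ subtracted from it earlier.  Hence Lemma~\ref{lem:extend} applies at each step.

  Statement (c) is proved for all $T_{\sigma}$, by induction on the subtree~$\sigma$.  For a vertex $v$ let
  $Z_{v}\subseteq Z$ be the annihilator of $\varphi(T_{v})$, and choose elements of $Z$ that pull back to a basis
  of~$T_{v}^{*}$.  Then $N(T_{v})$ is generated by their Koszul relations, by $1\otimes Z_{v}$ and by
  $I(T_{v})_{1}\otimes Z$.  This settles the case of one vertex.

  Otherwise let $v$ be a vertex of $\sigma$ with a single neighbor $w$ in~$\sigma$, and put $\tau=\sigma\setminus\{v\}$.
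  Let $\xfrak$ be generated by the linear forms vanishing on~$T_{\tau}$, and let $N'$ be generated by the elements of
  $N(T_{\sigma})$ of degree at most two.  The first claim is that
  \begin{equation}
    \label{eq:colon}
    \xfrak\cdot N(T_{v})\subseteq N'.
  \end{equation}
  Let $\eta\in N(T_{v})$ have degree two.  On the vector space $T_{v}+T_{w}$ the quadric $\mu(\eta)$ is a combination of
  linear forms vanishing on~$T_{v}$, and by (ii) these come from~$Z_{v}$.  For every other vertex $w'$ of $\sigma$ one has
  $T_{v}\cap T_{w'}=0$, so by (ii) the forms coming from $Z_{v}$ have only the trivial common zero in~$T_{w'}$.  Repeated
  use of Lemma~\ref{lem:extend} with $Z'=Z_{v}$ shows that $\mu(\eta)$ agrees on $T_{\sigma}$ with an element of
  $\mu(S_{1}\otimes Z_{v})$.  Since $N(T_{v})$ is generated in degrees at most two, it follows that
  $N(T_{v})\subseteq N'+S\otimes Z_{v}$.  Moreover $\xfrak_{1}\otimes Z_{v}\subseteq N'$, and this
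  proves~\eqref{eq:colon}.

  Now let $\nu\in N(T_{\sigma})$ have degree $d\ge3$.  By induction $\nu$ is an $S$-linear combination of elements of
  $N(T_{\tau})$ of degree two.  By Lemma~\ref{lem:extend} with $Z'=Z$, each of them lies in $N'+\xfrak\otimes Z$.  Choose
  $x_{1},\dots,x_{q}\in\xfrak_{1}$ whose restrictions to $T_{v}$ are a basis of the restriction of~$\xfrak_{1}$.  If
  $x\in\xfrak_{1}$ vanishes on~$T_{v}$, then $x\otimes Z\subseteq N'$.  Hence $\nu\equiv\sum_{a}x_{a}\eta_{a}$ modulo~$N'$,
  with $\eta_{a}\in S\otimes Z$ of degree $d-1$, and $\sum_{a}x_{a}\mu(\eta_{a})=0$ on~$T_{v}$.  The $x_{a}$ are a regular
  sequence in $\Field[T_{v}]$.  So $\mu(\eta_{a})=\sum_{b}x_{b}g_{ab}$ on $T_{v}$ for an alternating matrix $(g_{ab})$ of
  forms of degree $d-2\ge1$.  Lift it along $\mu$ to an alternating matrix $(\theta_{ab})$ with entries in $S\otimes Z$.
  Then $\eta_{a}-\sum_{b}x_{b}\theta_{ab}\in N(T_{v})$, and \eqref{eq:colon} gives
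  $\nu\equiv\sum_{a,b}x_{a}x_{b}\theta_{ab}=0$ modulo~$N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear-component}]
  There are four steps.

  \medskip
  \noindent
  {\em Step 1: Admissible maps exist.}
  The maps satisfying (i) form a vector space.  Condition (ii) for one pair $v\neq w$ is Zariski open, and so is the
  condition that $\varphi_{0}(p_{v1}),\dots,\varphi_{0}(p_{vr})$ are independent modulo~$B_{j}$.  Since $\Field$ is
  infinite, it is enough to fulfill each of these conditions separately, the second one for vertices $v$ that are not
  leaves.

  The vector $\varphi_{0}(p_{v})$ depends only on the $\varphi_{0}(p_{\omega})$ for which $\omega$ begins with~$v$.  It can
  be given any value in $B_{j}$ if $v$ ends with~$j$, and any value at all if $|v|<h$.  This takes care of the second
  condition, because $2r-2\ge r$.  If neither of the vertices $v,w$ is an initial part of the other, let
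  $\varphi_{0}(p_{vj}),\varphi_{0}(p_{wj})$ be a basis of $B_{j}$ for each~$j$.  If $w=vi$, do the same, omitting the
  redundant generator $p_{vi}$ of $L_{v}+L_{w}$.  If $w$ begins with $vi$ and is longer, then the same $2r$ values can
  again be prescribed: the value at $p_{vi}$ is adjusted through $\varphi_{0}(p_{w'})$, where $w'$ differs from $w$ only in
  the last letter.

  \medskip
  \noindent
  {\em Step 2: The relations of degree two.}
  The map $\psi$ restricts to $\varphi$ on $T$ and to the identity on~$F$, and
  $\psi(\alpha p+\beta\varphi(p))=(\alpha+\beta)\varphi(p)$.  With (ii) this gives the description of $Y\cap U$.  Let
  $\hat S=S\otimes\Field[F]$, and define
  \begin{equation*}
    \hat\mu:\hat S\otimes Z\to\Field[Y],\qquad f\otimes z\mapsto f\cdot(z\circ\psi).
  \end{equation*}
  Use the decomposition $Z=\bigoplus_{B\in\Bcal}B^{*}$.  Let $\hat N\subseteq\hat S\otimes Z$ be generated by
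  \begin{enumerate}
  \item[(R1)] the elements of $N(T)$ of degree two,
  \item[(R2)] $y\otimes z$ for $y\in B^{*}$, $z\in B^{\perp}$, $B\in\Bcal$,
  \item[(R3)] $y\otimes z-z\otimes y$ for $y,z\in B^{*}$, $B\in\Bcal$.
  \end{enumerate}
  The image of each generator vanishes on $T$ and on the lines in~$\Bcal$.  Its value at $\alpha p+\beta\varphi(p)$ is
  $\alpha(\alpha+\beta)$ times its value at $p$ in case (R1), and $\beta(\alpha+\beta)$ times its value at $\varphi(p)$ in
  the other cases.  Hence $\hat N\subseteq\ker\hat\mu$.

  \medskip
  \noindent
  {\em Step 3: The quotient $M=(\hat S\otimes Z)/\hat N$.}
  The module $M$ is the direct sum of the images $M_{jk}$ of $S_{j}\otimes\Field[F]_{k}\otimes Z$, and $M_{00}=Z$.  Let
  $j,k\ge1$.  Lemma~\ref{lem:tree}~(a) and~(c) give $M_{j0}=\Field[T]_{j+1}$, and (R2) and (R3) give
  $M_{0k}=\bigoplus_{B\in\Bcal}\Field[B]_{k+1}$.

  Let $(x_{p})_{p\in\Pcal}$ be the basis of $S_{1}$ dual to~$\Pcal$.  If $\varphi(p)\in B$, choose a basis $z_{p},z'_{p}$
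  of $B^{*}$ with values $1$ and $0$ at $\varphi(p)$.  Then $M_{jk}$ is spanned by the elements
  \begin{equation}
    \label{eq:mixed}
    x_{p}^{j}z_{p}^{k}\otimes z_{p},\qquad p\in\Pcal.
  \end{equation}
  Indeed, by (R2) it is spanned by the products $g\eta$, where $g$ is a form of degree $k$ in the variables of a single
  $B^{*}$ and $\eta\in S_{j}\otimes Z$.  Suppose that $\mu(\eta)$ vanishes at all $p\in\Pcal$ with $\varphi(p)\in B$.  Then
  $\eta\in N(T)+S_{j}\otimes B^{\perp}$ by Lemma~\ref{lem:tree}~(b), and so $g\eta=0$ in~$M$.  It is therefore enough to
  consider $\eta=x_{p}^{j}\otimes z_{p}$ with $\varphi(p)\in B$.  If $g=g'z'_{p}$, then (R3) turns $g\eta$ into
  $g'z_{p}\cdot(x_{p}^{j}\otimes z'_{p})$, which is zero by the same observation.  Only $g=z_{p}^{k}$ is left.

  \medskip
  \noindent
  {\em Step 4: $Y\cup U$ is good.}
  Let $H_{d}$ be the space of piecewise polynomial functions on $Y$ that are homogeneous of degree $d$ and vanish on
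  $Y\cap U$.  Then $H_{0}=0$.  The claim is that $\hat\mu$ maps $M_{d}=\bigoplus_{j+k=d-1}M_{jk}$ bijectively onto $H_{d}$
  for all $d\ge1$.

  A function in $H_{1}$ agrees on the lines in $\Bcal$ with $z\circ\psi$ for a unique $z\in Z$.  The difference vanishes
  at $\varphi(p)$ and $p-\varphi(p)$ for all $p\in\Pcal$.  So it vanishes on the links and on the basis~$\Pcal$, and hence
  on the full arrangement~$T$.  This proves the claim for $d=1$.

  Let $d\ge2$.  Restriction to $T$ and to the lines in $\Bcal$ is a map
  \begin{equation*}
    H_{d}\longrightarrow\Field[T]_{d}\oplus\bigoplus_{B\in\Bcal}\Field[B]_{d}.
  \end{equation*}
  By Step~3 its composition with $\hat\mu$ is bijective on $M_{d-1,0}\oplus M_{0,d-1}$.  A function in its kernel is a
  multiple of $\alpha\beta(\alpha+\beta)$ on each link.  The image of~\eqref{eq:mixed} equals
  $\alpha^{j}\beta^{k}(\alpha+\beta)$ on the link through $p$ and vanishes on the rest of~$Y$.  For $j,k\ge1$ with
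  $j+k=d-1$ these images form a basis of the kernel.  The claim follows.

  In particular $\ker\hat\mu=\hat N$.  The forms $z\circ\psi$ generate $I(U)$, so $I(Y\cup U)$ is the image of $\hat N$
  in~$\hat S$, and it is generated by quadrics.  Finally, after subtracting a polynomial, a piecewise polynomial function
  on $Y\cup U$ vanishes on~$U$.  By the claim it then agrees on $Y$ with an element of $I(U)$.  So $Y\cup U$ is full.
\end{proof}

\begin{cor}
  \label{cor:counterexample}
  There is a union of lines in $\mathbb{P}^{35}$ whose ideal is generated by quadrics, whose coordinate ring is
  Cohen--Macaulay, and whose dual graph has diameter at least~$35$.  The ideal has height~$34$, so it is not Hirsch.
\end{cor}
\begin{proof}
  Take $r=2$, $h=5$ and $E=\Field$.  Then $Y$ is a union of lines spanning a space of dimension~$36$, and the vectors
  $p-\varphi(p)$ form a basis of the $32$-dimensional space~$U$.  Let $C$ be the product of $30$ pairs of meeting lines.
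  Then $n(C)=32$, and the dual graph of $C$ is the $30$-cube.  Fix a line $L$ of~$C$.  Lemma~\ref{lem:product}, applied to
  the opposite vertex of the cube, gives a basis whose vectors lie only on lines at distance at least $29$ from~$L$.
  Embed $C$ in $U$ by sending this basis to the vectors $p-\varphi(p)$.

  By Theorem~\ref{thm:linear-component} and Lemma~\ref{lem:replace} the arrangement $Y\cup C$ is good.  Its dual graph is
  connected, so Lemma~\ref{lem:CM} applies.  A path from $L$ to the root line of $T$ makes at least $29$ steps in $C$
  before it can leave~$C$, and the next step ends on a link.  At least one more step is needed to reach~$T$, which can
  only be entered at a leaf.  After entering $T$ for the last time the path needs four steps to reach the root.  So it
  has length at least $29+1+1+4=35$.
\end{proof}

\section{The superlinear bound}
\label{sec:superlinear}

In Corollary~\ref{cor:counterexample} each level of the tree adds one to the distance.  For larger $E$ there is room for
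a long curve in each of the spaces $E\otimes p_{v}$, and each level adds the length of this curve.  Before such curves can
be inserted, the spaces $T_{v}$ have to be thinned out.  This is possible for $r=3$:

\begin{lemma}
  \label{lem:binomial}
  Let $e_{1},\dots,e_{m}$ be a basis of~$E$, let $q_{1},q_{2},q_{3}$ be a basis of a vector space~$L$, and put
  $q_{0}=q_{1}+q_{2}+q_{3}$.  Then the arrangement
  \begin{equation*}
    G=\bigcup_{i=1}^{m}(e_{i}\otimes L)\;\cup\;\bigcup_{j=0}^{3}(E\otimes q_{j})
  \end{equation*}
  is good.
\end{lemma}
\begin{proof}
  View the coordinates $x_{ij}$ on $E\otimes L$ as an $m\times3$-matrix.  The binomials
  \begin{equation*}
    x_{ij}x_{i'j'}-x_{ik}x_{i'k'},\qquad i\neq i',\quad j\neq j',\quad k\neq k',
  \end{equation*}
  vanish on~$G$.  Let $J$ be the ideal they generate.  Both $J$ and $I(G)$ are homogeneous for the
  $\mathbb{Z}^{m}$-grading by rows, and both are zero in each multidegree supported on a single row.

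  Fix a multidegree supported on at least two rows.  Form a graph $\Gamma$ with one vertex for each factor of a monomial
  of this multidegree, and join two vertices if they belong to different rows.  Then $\Gamma$ is connected, and a
  monomial is given by labeling the vertices with the column indices $1,2,3$.  Call an edge \emph{active} if its ends have
  different labels.  Modulo $J$ the labels on an active edge may be replaced by any two different labels.

  In any connected graph with at least two vertices, these moves take each non-constant labeling to the one that is $2$
  at a chosen vertex $\rho$ and $1$ elsewhere.  For two vertices this is clear.  Otherwise choose $u\neq\rho$ such that
  $\Gamma-u$ is connected.  If $ab$ is active and $bc$ is another edge, then one move gives $a$ any prescribed label and
  gives $b$ a label different from those of $a$ and~$c$.  Afterwards $bc$ is active.  So activity can be passed along a
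  path of edges until some edge $ub$ is active.  The vertex $b$ has a neighbor $c\neq u$.  One more move gives $u$ the
  label $1$ and makes $bc$ active, and induction applies to $\Gamma-u$.

  Hence, modulo~$J$, the chosen multidegree is spanned by four monomials: three with a constant labeling and one other.
  They vanish on all $e_{i}\otimes L$.  Their restrictions to $E\otimes q_{0},\dots,E\otimes q_{3}$ are the monomial of
  $\Field[E]$ of this multidegree, multiplied by
  \begin{equation*}
    (1,1,0,0),\quad(1,0,1,0),\quad(1,0,0,1),\quad(1,0,0,0).
  \end{equation*}
  These vectors are a basis of~$\Field^{4}$, so $J=I(G)$.  Given a piecewise polynomial function on~$G$, subtract its
  value at the origin, and then subtract its restriction to each $e_{i}\otimes L$, written as a polynomial in row~$i$.  On
  each $E\otimes q_{j}$ the remainder is a combination of monomials involving at least two variables.  The same basis of
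  $\Field^{4}$ shows that it is polynomial on~$G$.
\end{proof}

The \emph{distance} between two bases contained in a good curve is the least distance between a line through a vector of
the first and a line through a vector of the second.

\begin{lemma}
  \label{lem:amplify}
  Let $h\ge2$, and let $\Delta$ and $C$ be good curves with $n(\Delta)=m$ and $n(C)=3^{h}m$.  Suppose that $\Delta$
  contains two bases of $\spn{\Delta}$ at distance at least $\ell\ge1$, and that $C$ contains two bases of $\spn{C}$ at
  distance at least~$\ell'$.  Then there is a good curve $X$ with $n(X)=(3^{h}+6)m$ and diameter at least $h\ell+\ell'$.
\end{lemma}
\begin{proof}
  Let $E=\spn{\Delta}$.  Let $\Ecal_{k}$ be the first of the two bases in $\Delta$ if $k$ is even, and the second if $k$ is
  odd.  Start with the good arrangement $Y\cup U$ of Theorem~\ref{thm:linear-component} for $r=3$ and
  $\Ecal=\Ecal_{h-1}$.  Note that $p_{w}\in L_{v}$ only for $w\in\{v,v1,v2,v3\}$, and that the other members of $Y\cup U$
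  intersect $T$ only in the spaces $\spn{p}$, $p\in\Pcal$.  Apply Lemma~\ref{lem:replace} to one subspace at a time, as
  follows:
  \begin{enumerate}
  \item The space $T_{v}$ intersects the other members inside the four spaces $E\otimes p_{w}$ with
    $w\in\{v,v1,v2,v3\}$.  Replace it by the union of these four spaces and the spaces $e\otimes L_{v}$,
    $e\in\Ecal_{|v|}$.  This union is good by Lemma~\ref{lem:binomial}.
  \item For $|w|\le h$ the space $E\otimes p_{w}$ now intersects the other members only in multiples of vectors
    $e\otimes p_{w}$ with $e\in\Ecal_{0}\cup\Ecal_{1}$.  Replace it by the copy $\Delta\otimes p_{w}$ of~$\Delta$.
  \item The space $e\otimes L_{v}$ intersects the other members only in multiples of $e\otimes p_{w}$ with
    $w\in\{v,v1,v2,v3\}$.  Replace it by the lines $e\otimes\spn{p_{v},p_{v1}}$ and $e\otimes\spn{p_{v2},p_{v3}}$, which
    meet.
  \item Replace $U$ by a copy of $C$ whose first basis consists of the vectors $p-\varphi(p)$, $p\in\Pcal$.
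  \end{enumerate}
  The result $X$ is a good arrangement of lines.  It spans $\Lambda\oplus F$, and its dual graph is connected.

  Divide the lines of $X$ into the classes
  \begin{equation*}
    A_{0},\ A'_{0},\ A_{1},\ A'_{1},\ \dots,\ A_{h-1},\ A'_{h-1},\ C.
  \end{equation*}
  Here $A_{k}$ consists of the curves $\Delta\otimes p_{w}$ with $|w|=k$, and $A'_{k}$ consists of the lines from (3) with
  $|v|=k$.  The links, the lines in $\Bcal$ and the curves $\Delta\otimes p_{\omega}$ with $|\omega|=h$ are added
  to~$A'_{h-1}$.  Since $\ell\ge1$, no vector of $\Ecal_{0}$ is proportional to a vector of~$\Ecal_{1}$, and so the lines of
  $A'_{k-1}$ do not meet those of~$A'_{k}$.  Thus two lines can meet only if their classes are equal or consecutive.

  Consider a path that starts in $A_{0}$ on a line through $e\otimes p_{\emptyset}$ for some $e\in\Ecal_{1}$, and that ends
  in $C$ on a line through a vector of the second basis.  For each $k=1,\dots,h-1$ it has a segment in $A_{k}$ that is
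  entered from $A'_{k-1}$ and left towards~$A'_{k}$.  Different copies of $\Delta$ do not meet, so this segment runs in one
  copy, from a line through a vector of $\Ecal_{k-1}$ to a line through a vector of~$\Ecal_{k}$.  It has at least $\ell$
  edges.  In the same way the initial segment in $A_{0}$ has at least $\ell$ edges, and the final segment in $C$ has at
  least~$\ell'$.
\end{proof}

\begin{thm}
  \label{thm:superlinear}
  Let $\delta=3\cdot10^{-5}$.  For every sufficiently large $c$ there is a union of lines in $\mathbb{P}^{c+1}$ whose
  ideal has height $c$ and is generated by quadrics, whose coordinate ring is Cohen--Macaulay, and whose dual graph has
  diameter at least $c^{1+\delta}$.
\end{thm}
\begin{proof}
  Let $X$ be a good curve with $n(X)=n$ that has two lines $L,L'$ at distance $D\ge1$.  For $k\ge3$ let $X^{(k)}$ be the
  product of $k$ copies of $X$ and $2k-2$ pairs of meeting lines.  Then $n(X^{(k)})=kn$.  Apply the last statement of
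  Lemma~\ref{lem:product} to a line whose first $k$ entries are~$L$, and to a line whose first $k$ entries are~$L'$.  This
  gives two bases in $X^{(k)}$ at distance at least $(k-2)D$.

  Use Lemma~\ref{lem:amplify} with $h=7$, $\Delta=X^{(100)}$ and $C=X^{(218700)}$.  It produces a good curve that spans a
  space of dimension $an$ and has diameter at least $bD$, where
  \begin{equation*}
    a=(3^{7}+6)\cdot100=219300,\qquad b=7\cdot98+218698=219384.
  \end{equation*}
  Starting from a pair of meeting lines, $i$ iterations give a good curve with $n=3a^{i}$ and diameter at least~$b^{i}$.
  Given~$c$, choose $i$ with $3a^{i}\le c+2<3a^{i+1}$.  Taking the product with further pairs of lines raises $n$ to $c+2$
  and does not decrease the diameter.  Since $\ln(b/a)>3.8\cdot10^{-4}$ and $\ln a<12.3$, one has $b>a^{1+\delta}$.  Hence
  $b^{i}\ge(3a^{i+1})^{1+\delta}>c^{1+\delta}$ for large~$i$.  Lemma~\ref{lem:CM} finishes the proof.
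\end{proof}

\begin{rem}[Comparison to earlier work]
  \label{rem:comparison}
  The conjecture was known for monomial ideals~\cite{AB}, for ideals of small height or regularity~\cite{BV}, for radical
  Gorenstein ideals of height at most four~\cite{DV}, for binomial edge ideals of bipartite graphs~\cite{BMS}, and for
  ideals with a square-free quadratic initial ideal~\cite{DV,CV}.  The Hirsch bound also holds for canonically embedded
  unions of lines without triple points~\cite{BV}.  Theorem~\ref{thm:superlinear} shows that for unions of lines in
  general the conjecture cannot be repaired by a constant factor.

  Non-Hirsch Cohen--Macaulay ideals were known from polytopes~\cite{Santos,MSW}.  Superlinear diameters occur in
  combinatorial abstractions of polytopes~\cite{EHRR}, and polytopes of superpolynomial diameter have recently been
  announced by OpenAI (see the introduction of~\cite{CW}).  By~\cite{AB}, the Stanley--Reisner ideal of a non-Hirsch
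  polytope is never generated by quadrics.  The Veronese construction in~\cite{BV} makes an ideal quadratic without
  changing its dual graph, but it increases the height.  None of these examples is used above.

  Some ingredients have precedents.  The linear component in Theorem~\ref{thm:linear-component} has an analogue in the primary
  decomposition in~\cite{Rauh}, and the proof of Lemma~\ref{lem:binomial} adapts the Gr\"obner basis argument of that
  paper, which fixes a multidegree and rearranges indices along paths.  The spaces $T_{v}$ are linearly joined in the
  sense of~\cite{EGHP}.  Lemma~\ref{lem:product} is an analogue of the product of polytopes, and curves with two distant
  bases play a role similar to the spindles of~\cite{Santos}.

  The exponent $\delta$ has not been optimized.  The results do not decide whether the diameter is bounded by a
  polynomial in the height, or whether the Hirsch bound holds for quadratic Gorenstein ideals.
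\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} K.~Adiprasito and B.~Benedetti, \emph{The Hirsch conjecture holds for normal flag complexes}, Math. Oper.
  Res. \textbf{39} (2014), 1340--1348.

\bibitem{BV} B.~Benedetti and M.~Varbaro, \emph{On the dual graphs of Cohen--Macaulay algebras}, Int. Math. Res. Not.
  (2015), 8085--8115; arXiv:1403.3241.

\bibitem{BMS} D.~Bolognini, A.~Macchia and F.~Strazzanti, \emph{Binomial edge ideals of bipartite graphs}, European J.
  Combin. \textbf{70} (2018), 1--25.

\bibitem{CW} Y.~Chen and A.~Wiebe, \emph{Non-realizability of 4091 topological prismatoids}, arXiv:2611.38348 (2026).

\bibitem{CV} A.~Conca and M.~Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. \textbf{221} (2020),
  713--730.

\bibitem{DV} M.~Di~Marca and M.~Varbaro, \emph{On the diameter of an ideal}, J. Algebra \textbf{511} (2018), 471--485;
  arXiv:1705.03210.

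\bibitem{EHRR} F.~Eisenbrand, N.~H\"ahnle, A.~Razborov and T.~Rothvo\ss, \emph{Diameter of polyhedra: limits of
    abstraction}, Math. Oper. Res. \textbf{35} (2010), 786--794.

\bibitem{EGHP} D.~Eisenbud, M.~Green, K.~Hulek and S.~Popescu, \emph{Small schemes and varieties of minimal degree},
  Amer. J. Math. \textbf{128} (2006), 1363--1389.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962),
  497--508.

\bibitem{HHHKR} J.~Herzog, T.~Hibi, F.~Hreinsd\'ottir, T.~Kahle and J.~Rauh, \emph{Binomial edge ideals and conditional
    independence statements}, Adv. in Appl. Math. \textbf{45} (2010), 317--333.

\bibitem{MSW} B.~Matschke, F.~Santos and C.~Weibel, \emph{The width of five-dimensional prismatoids}, Proc. London Math.
  Soc. \textbf{110} (2015), 647--672.

\bibitem{Ohtani} M.~Ohtani, \emph{Graphs and ideals generated by some 2-minors}, Comm. Algebra \textbf{39} (2011),
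  905--917.

\bibitem{Rauh} J.~Rauh, \emph{Generalized binomial edge ideals}, Adv. in Appl. Math. \textbf{50} (2013), 409--414.

\bibitem{Santos} F.~Santos, \emph{A counterexample to the Hirsch conjecture}, Ann. of Math. \textbf{176} (2012),
  383--412.

\end{thebibliography}

\end{document}
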